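\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathbf{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fh}{\mathfrak{h}}

\title{A short proof of the existence and main properties of the continuum directed polymer on the diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
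Clark constructed a Gaussian multiplicative chaos on the directed paths of a diamond fractal with branching number $b$ and segmenting number $s>b$. He showed that it is singular, is self-similar, gives path intersections that are finite or of dimension $1-\log b/\log s$, and localizes at low temperature. I give a short, self-contained proof of these results. It rests on one exponential moment bound and on a factorization of the mass of a coarse-grained path into a lognormal variable and an independent remainder.
\end{abstract}

\section{Introduction}

The \textit{continuum directed random polymer} of Alberts, Khanin, and Quastel~\cite{AKQ} is Wiener measure reweighted by the exponential of a white noise integrated along the path. Clark~\cite{Clark} introduced a counterpart on the \textit{diamond hierarchical lattice}, following work on discrete polymers by Lacoin and Moreno~\cite{LM} and by Alberts, Clark, and Koci\'c~\cite{ACK}. In both models the weight is only formal, and the polymer measure is singular to the measure being reweighted. Clark defines it as a \textit{Gaussian multiplicative chaos} (GMC), a notion due to Kahane~\cite{Kahane}, using Shamov's characterization~\cite{Shamov} through shifts of the noise.

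The main result of~\cite{Clark} is the existence and uniqueness of this GMC (Proposition~1.9 and Theorem~1.12 in the arXiv version) together with its structural properties (Theorem~1.13). I will reprove these statements, and the strong disorder theorem (Theorem~1.15), for all $s>b$ and all $\beta>0$. From~\cite{Clark} I take only the definition of the model. The outside tools are martingale convergence, Kolmogorov's extension theorem, uniqueness of Laplace transforms, and the Cameron--Martin formula. I do not revisit the chaos expansion or the discrete scaling limit discussed at the end of Clark's overview.

\subsection{Overview of the model and the results}

The statements are collected here, and part (D) compares the argument with earlier ones. Section~\ref{SecLattice} sets up coordinates on the path space, and Section~\ref{SecProofs} contains the proofs.

\vspace{.3cm}
\noindent\textbf{(A). The lattice and its directed paths}\vspace{.15cm}\\
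Fix integers $2\leq b<s$, and put
$$\theta:=\frac{b}{s}\,,\qquad \fh:=1-\frac{\log b}{\log s}\,,\qquad\text{so that}\qquad \theta=s^{-\fh}\,.$$
The diamond lattice $D$ joins two end vertices by $b$ parallel branches, each a chain of $s$ copies of $D$ scaled by $1/s$. Iterating this description divides $D$ into $(bs)^n$ \textit{cells} of generation $n$. They have diameter $s^{-n}$ and meet one another only at their end vertices. A \textit{directed path} $p:[0,1]\to D$ runs between the ends of $D$ at unit speed, crossing $s^n$ cells of generation $n$. The notation is as follows.
\begin{align*}
&\nu &&\text{Probability measure on $D$ giving each generation-$n$ cell mass $(bs)^{-n}$}\\
&\Gamma &&\text{Space of directed paths}\\
&[p]_n &&\text{Coarse-grained path: the list of generation-$n$ cells crossed by $p$}\\
&\Gamma_n &&\text{Set of these lists, each identified with a \textit{cylinder} subset of $\Gamma$}\\
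&\mu &&\text{Probability measure on $\Gamma$ giving each $\bp\in\Gamma_n$ mass $1/|\Gamma_n|$}\\
&N_n(p,q) &&\text{Number of cells common to $[p]_n$ and $[q]_n$}\\
&\cI_{p,q} &&\text{Set of times $r\in[0,1]$ with $p(r)=q(r)$}
\end{align*}

\begin{proposition}\label{PropInter}
Let $(p,q)$ have law $\mu\times\mu$, and put $T_n:=\theta^nN_n(p,q)$.
\begin{enumerate}[(i).]
\item $T_n$ converges a.s.\ to a limit $T$, and $\sup_n\int e^{tT_n}\,d(\mu\times\mu)<\infty$ for every $t>0$.
\item Almost surely, $\cI_{p,q}$ is finite or has Hausdorff dimension $\fh$.
\end{enumerate}
\end{proposition}

\vspace{.2cm}
\noindent\textbf{(B). The white noise}\vspace{.15cm}\\
Let $\W$ be a white noise on $\cH:=L^2(D,\nu)$, that is, a centered Gaussian family with $\EE[\W(\phi)\W(\psi)]=\langle\phi,\psi\rangle$. For $\psi\in\cH$ define
$$\cE(\psi):=e^{\W(\psi)-\frac12\|\psi\|^2}\qquad\text{and}\qquad (Y\psi)(p):=\int_0^1\psi\big(p(r)\big)\,dr\,.$$
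The shifted field $\W+\psi$ is $\phi\mapsto\W(\phi)+\langle\psi,\phi\rangle$. The Cameron--Martin formula~\cite[Chapter~14]{Janson} says that for measurable $F\geq0$,
\begin{align}\label{CM}
\EE\big[F(\W+\psi)\big]\,=\,\EE\big[\cE(\psi)F(\W)\big]\,.
\end{align}
In particular, shifts preserve null events.

\vspace{.3cm}
\noindent\textbf{(C). The polymer measure}

\begin{theorem}\label{ThmExist}
For each $\beta>0$ there is an a.s.\ unique random measure $M_\beta$ on $\Gamma$ such that
\begin{enumerate}[(I).]
\item $\EE[M_\beta]=\mu$;
\item $M_\beta=M_\beta(\W,\cdot)$ is a measurable function of $\W$;
\item for each $\psi\in\cH$, a.s.\ $M_\beta(\W+\psi,dp)=e^{\beta(Y\psi)(p)}M_\beta(\W,dp)$.
\end{enumerate}
Moreover, $\beta Y$ is a random shift: under $\PP\times\mu$, the law of the field $\phi\mapsto\W(\phi)+\beta(Y\phi)(p)$ has density $M_\beta(\W,\Gamma)$ with respect to the law of $\W$.
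\end{theorem}

The function $Y\psi$ is defined only $\mu$-a.e., but (I) makes the right side of (III) unambiguous.

\begin{theorem}\label{ThmProp}
The following hold for every $\beta>0$.
\begin{enumerate}[(i).]
\item Almost surely, $M_\beta$ and $\mu$ are mutually singular.
\item Almost surely, for $M_\beta\times M_\beta$-a.e.\ $(p,q)$ the set $\cI_{p,q}$ is finite or has Hausdorff dimension $\fh$.
\item Identify $\Gamma$ with $b$ disjoint copies of $\Gamma^s$ by concatenating paths along each branch. There are independent copies $M_\beta^{(i,j)}$ of $M_\beta$ for which a.s.
$$M_{\sqrt{s/b}\,\beta}\,=\,\frac1b\sum_{i=1}^b M_\beta^{(i,1)}\times\cdots\times M_\beta^{(i,s)}\,,$$
where the $i^{th}$ term lives on the $i^{th}$ copy of $\Gamma^s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmDisorder}
Almost surely $M_\beta(\Gamma)>0$, so $Q_\beta:=M_\beta/M_\beta(\Gamma)$ is defined. For all $\beta>0$ and $n\geq1$,
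$$\EE\Big[\sqrt{M_\beta(\Gamma)}\Big]\leq e^{-\beta^2/8}\qquad\text{and}\qquad \EE\Big[1-\max_{\bp\in\Gamma_n}Q_\beta(\bp)\Big]\leq\frac{|\Gamma_n|^2}{\beta\,\theta^{n/2}}\,.$$
Hence $M_\beta(\Gamma)\to0$ and $\max_{\bp\in\Gamma_n}Q_\beta(\bp)\to1$ in probability as $\beta\to\infty$.
\end{theorem}

\vspace{.2cm}
\noindent\textbf{(D). The method and its relation to earlier work}\vspace{.15cm}\\
I use the same approximating martingale as Clark, which is an instance of Kahane's construction. The argument differs from that of~\cite{Clark} in three ways.
\begin{itemize}
\item Clark diagonalizes $Y$ and filters the noise by eigenspaces. I filter it by cells. The three identities in~(\ref{Tube}) then take the place of the spectral analysis.
\item Clark derives singularity from a Lebesgue decomposition combined with uniqueness, and strong disorder from two changes of measure. Here both are read off from the factorization~(\ref{Factor}). Its lognormal factor has a small square-root moment, which gives singularity and the decay of $M_\beta(\Gamma)$. The logarithm of a ratio of two such factors has a small density, which gives localization, at the rate $1/\beta$.
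\item Clark bounds $\dim\cI_{p,q}$ from below through a conditioned branching process and a distributional recursion for its Hausdorff content. I reuse the exponential moment needed for the construction, and obtain that moment from a one-step supermartingale inequality. The identity~(\ref{Pair}) transfers the result to $M_\beta\times M_\beta$.
\end{itemize}
Existence and uniqueness can also be deduced from the exponential moment through the general theory of randomized shifts; see~\cite{Shamov}, \cite[Section~2]{Clark2}, and~\cite{QRV}. None of that theory is needed below.

Several ingredients are classical, and I prove them rather than quote them. Deriving uniqueness from~(\ref{CM}) is Shamov's idea, and a general form of~(\ref{Pair}) is~\cite[Lemma~34]{Shamov}. Splitting off finitely many Gaussian modes, and the resulting zero-one law, are standard for GMC~\cite{Kahane,RV}. The square-root test for singularity goes back to Kakutani~\cite{Kakutani}. Fractional moments are used for singularity of the continuum pinning model in~\cite{CSZ} and for strong disorder in~\cite{LM,Clark}. Proposition~\ref{PropInter} is a special case of results on Galton--Watson trees by Harris~\cite{Harris} and Hawkes~\cite{Hawkes} (see also Lyons~\cite{Lyons}), and its dimension bound follows the usual mass distribution method.

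\section{Coordinates on the diamond hierarchical lattice}\label{SecLattice}

\subsection{Paths as labeled trees}

Apart from countably many vertices, the points of $D$ are the sequences of (branch, segment) pairs in $\{1,\dots,b\}\times\{1,\dots,s\}$. A generation-$n$ cell fixes the first $n$ pairs, and $\nu$ is the uniform product measure.

The words $u$ of length $|u|=n$ in the letters $1,\dots,s$ index the closed $s$-adic intervals $J_u\subset[0,1]$ of length $s^{-n}$. During $J_u$ a path $p$ crosses one generation-$n$ cell, along one of the $b$ branches of that cell. Call this branch $p_u$. The labels $(p_u)_u$ identify $\Gamma$ with a countable product of copies of $\{1,\dots,b\}$. Under $\mu$ they are independent and uniform, and $[p]_n$ records the labels with $|u|<n$. In particular $\Gamma_0=\{\Gamma\}$. The rescaled portion of $p$ over $J_u$ is the path $p^u$ with labels $(p_{uv})_v$. It has law $\mu$ and is independent of $[p]_{|u|}$.

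If $r$ is uniform on $[0,1]$ and independent of $p\sim\mu$, the coordinates of $p(r)$ are the digits of $r$ and the labels of their initial words. Thus $p(r)$ has law $\nu$, and by Jensen's inequality $Y:\cH\to L^2(\Gamma,\mu)$ is a contraction.

\subsection{Averaging over cells}

Let $\Pi_n$ be the orthogonal projection of $\cH$ that averages a function over each generation-$n$ cell, so that $\Pi_n\psi\to\psi$ in $\cH$. Let $Y_p^{(n)}\in\cH$ equal $b^n$ on the cells of $[p]_n$ and zero elsewhere. For $m\geq n$,
\begin{align}\label{Tube}
\Pi_nY_p^{(m)}=Y_p^{(n)}\,,\qquad \big\langle Y_p^{(n)},\psi\big\rangle=(Y\Pi_n\psi)(p)\,,\qquad \big\langle Y_p^{(n)},Y_q^{(n)}\big\rangle=T_n(p,q)\,.
\end{align}
The first identity holds because $[p]_m$ fills a fraction $b^{n-m}$ of each cell of $[p]_n$. The other two hold because each cell has mass $(bs)^{-n}$ and takes time $s^{-n}$ to cross. Taking $q=p$ gives $\|Y_p^{(n)}\|^2=b^n$.

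Let $\cF_n$ be generated by the variables $\W(1_{\mathbf e})$ for the generation-$n$ cells $\mathbf e$. These $\sigma$-algebras increase, and together they generate $\sigma(\W)$ up to null sets.

\section{Proofs}\label{SecProofs}

\subsection{Intersections of two independent paths}

In this subsection $\mathbf P$ and $\mathbf E$ refer to $\mu\times\mu$, and $\cG_n:=\sigma([p]_n,[q]_n)$. Call a word $u$ \textit{shared} if $p$ and $q$ cross the same generation-$|u|$ cell during $J_u$. The word $uj$ is shared exactly when $u$ is shared and $p_u=q_u$.

\begin{proof}[Proof of Proposition~\ref{PropInter}]
Part (i): Given $\cG_n$, the variable $N_{n+1}/s$ is binomial with parameters $N_n$ and $1/b$. So $T_n$ is a nonnegative martingale of mean one, and it converges a.s. Since $e^x\leq1+x+x^2$ on $[0,1]$, whenever $0<\lambda b\theta^n\leq1$ we have
$$\mathbf E\big[e^{\lambda T_{n+1}}\,\big|\,\cG_n\big]\,=\,\Big(1+\frac{e^{\lambda b\theta^n}-1}{b}\Big)^{N_n}\,\leq\,e^{(\lambda+b\lambda^2\theta^n)T_n}\,.$$
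Take $\lambda=t+\frac1{n+1}$. As $\theta<1$, for large $n$ the inequality applies and $\lambda+b\lambda^2\theta^n\leq t+\frac1n$. The numbers $\mathbf E[e^{(t+1/n)T_n}]$ are therefore eventually nonincreasing. Each is finite because $T_n\leq b^n$, and (i) follows. By uniform integrability, $\mathbf E[T]=1$ and $e^{tT_n}\to e^{tT}$ in $L^1$ for every $t>0$.

\vspace{.2cm}
\noindent Part (ii): Let $C_n$ be the union of the $J_u$ over shared words of length $n$. These compact sets decrease to a set $C$. Cells shrink to points and meet only at end vertices, so
$$C\,\subset\,\cI_{p,q}\,\subset\,C_n\cup s^{-n}\mathbb Z\qquad\text{for all }n\,.$$
Thus $\cI_{p,q}$ is finite if some $N_n$ vanishes, and in every case $\cI_{p,q}\setminus C$ is countable. The set $C$ is covered by $N_n$ intervals of length $s^{-n}$, and $N_ns^{-n\fh}=T_n$ is a.s.\ bounded. Hence $\dim\cI_{p,q}\leq\fh$.

For the lower bound put $T^u:=T(p^u,q^u)$, a copy of $T$ independent of $\cG_{|u|}$. Write $|\cdot|$ also for Lebesgue measure. Counting shared words shows that $b^n|C_n|=T_n$, and that a.s.
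\begin{align}\label{Local}
\lim_{n\to\infty}b^n|C_n\cap J_u|\,=\,\theta^{|u|}\,T^u\,1_{\{u\text{ is shared}\}}\qquad\text{for every word }u\,.
\end{align}
In particular $T\geq\theta^{|u|}T^u$ for shared $u$, so $\mathbf P[T>0\,|\,\cG_n]\geq\mathbf P[T>0]>0$ on $\{N_n>0\}$. The left side converges a.s.\ to $1_{\{T>0\}}$. Hence $T>0$ a.s.\ on the event that no $N_n$ vanishes, and it remains to prove $\dim C\geq\fh$ when $T>0$.

The sum $\sum_u(2s)^{-|u|}e^{T^u}$ has mean $2\mathbf E[e^T]<\infty$. So there is an a.s.\ finite $K$ with $T^u\leq K(1+|u|)$ for all $u$. Fix $0<h<\fh$. If $U$ is an interval with $s^{-k-1}<|U|\leq s^{-k}$, then $U\cap[0,1]$ is covered by two of the $J_u$ with $|u|=k$. By~(\ref{Local}),
$$\limsup_{n\to\infty}b^n|C_n\cap U|\,\leq\,2K(1+k)s^{-k\fh}\,\leq\,K'|U|^h\,,$$
where $K'$ does not depend on $U$. Now cover $C$ by open intervals $U_i$ of length at most one. By compactness, finitely many of them cover $C_n$ for all large $n$. Therefore $T=\lim_n b^n|C_n|\leq K'\sum_i|U_i|^h$. When $T>0$, this shows that $C$ has positive $h$-dimensional Hausdorff measure for every $h\in(0,\fh)$.
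\end{proof}

\subsection{Existence and uniqueness of the GMC measure}

I omit the subscript $\beta$ when it is fixed. Define
$$L_n(p):=\cE\big(\beta Y_p^{(n)}\big)\qquad\text{and}\qquad M^{(n)}(dp):=L_n(p)\,\mu(dp)\,.$$
The density $L_n(p)$ is $\cF_n$-measurable and depends on $p$ only through $[p]_n$. For $m\geq n$, the vector $Y_p^{(m)}-Y_p^{(n)}$ is orthogonal to the range of $\Pi_n$ by~(\ref{Tube}). Consequently
\begin{align}\label{Split}
L_m(p)\,=\,L_n(p)\,\cE\big(\beta Y_p^{(m)}-\beta Y_p^{(n)}\big)\,,
\end{align}
where the last factors, as $m$ and $p$ vary, have mean one and are jointly independent of $\cF_n$.

\begin{proof}[Proof of Theorem~\ref{ThmExist}]
\textbf{Construction:} Let $A$ and $B$ be cylinders. By~(\ref{Split}), $M^{(n)}(A)$ is a martingale of mean $\mu(A)$. Since $\EE[\cE(\phi)\cE(\psi)]=e^{\langle\phi,\psi\rangle}$,
$$\EE\big[M^{(n)}(A)M^{(n)}(B)\big]\,=\,\int_{A\times B}e^{\beta^2T_n}\,d(\mu\times\mu)\,.$$
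By Proposition~\ref{PropInter}(i), $M^{(n)}(A)$ therefore converges a.s.\ and in $L^2$. There are countably many cylinders, and the limits are additive under subdivision. By Kolmogorov's extension theorem they are a.s.\ the values of a finite measure $M$, which satisfies (II). Passing to the limit in the first two moments gives (I) and
\begin{align}\label{Pair}
\EE[M\times M]\,=\,e^{\beta^2T}\,\mu\times\mu\,,
\end{align}
since finite measures are determined by cylinders and by products of cylinders, respectively.

\vspace{.2cm}
\noindent\textbf{Shifts:} Fix $\psi\in\cH$, and put $f:=e^{\beta Y\psi}$ and $f_n:=e^{\beta Y\Pi_n\psi}$. By~(\ref{Tube}),
$$M^{(n)}(\W+\psi,dp)=f_n(p)M^{(n)}(\W,dp)\,.$$
Applying this with $2\psi$ in place of $\psi$ and using~(\ref{CM}) gives $\int f_n^2\,d\mu=\EE[\cE(2\psi)M^{(n)}(\Gamma)]$, which is bounded by the Cauchy--Schwarz inequality. Also $f_n\to f$ in measure, because $Y$ is a contraction. So $f_n\to f$ in $L^1(\mu)$, and by (I), $\int_Af_n\,dM\to\int_Af\,dM$ in $L^1(\PP)$ for each cylinder $A$. For large $n$ the function $1_Af_n$ is constant on each element of $\Gamma_n$, whence
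$$M^{(n)}(\W+\psi,A)\,=\,\EE\Big[\int_Af_n\,dM\,\Big|\,\cF_n\Big]\,\longrightarrow\,\int_Af\,dM\qquad\text{in }L^1(\PP)\,.$$
The left side converges a.s.\ to $M(\W+\psi,A)$, as shifts preserve null events. This proves (III).

\vspace{.2cm}
\noindent\textbf{Uniqueness and the random shift:} If $M'$ satisfies (I)--(III), then~(\ref{CM}) yields
\begin{align}\label{Laplace}
\EE\big[\cE(\psi)M'(A)\big]\,=\,\EE\big[M'(\W+\psi,A)\big]\,=\,\int_Ae^{\beta Y\psi}\,d\mu\,<\,\infty\qquad\text{for all }\psi\in\cH\,.
\end{align}
As $\psi$ ranges over $\Pi_n\cH$, these Laplace transforms determine the measure $M'(A)\,d\PP$ on $\cF_n$. This holds for every $n$, so $M'(A)=M(A)$ a.s.\ by (II). Letting $A$ run over the cylinders gives $M'=M$ a.s.

For $A=\Gamma$, identity~(\ref{Laplace}) reads $\EE[e^{\W(\psi)}M(\Gamma)]=\int\EE[e^{\W(\psi)+\beta(Y\psi)(p)}]\,\mu(dp)$. Thus $\W$ under $M(\Gamma)\,d\PP$ and the shifted field under $\PP\times\mu$ have the same Laplace transforms, and so the same law.
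\end{proof}

\subsection{Properties of the GMC measure}

Integrate~(\ref{Split}) over $\bp\in\Gamma_n$ and let $m\to\infty$. The result is the factorization
\begin{align}\label{Factor}
M(\bp)=L_n(\bp)\,R_n(\bp)\,,\qquad\text{where }\big(R_n(\bp)\big)_{\bp\in\Gamma_n}\text{ is independent of }\cF_n\,.
\end{align}
Taking means shows that $\EE[R_n(\bp)]=\mu(\bp)$. The variable $\log L_n(\bp)$ is normal with variance $\beta^2b^n$ and mean $-\beta^2b^n/2$, so $\EE\sqrt{L_n(\bp)}=e^{-\beta^2b^n/8}$. Jensen's inequality gives $\EE\sqrt{R_n(\bp)}\leq\sqrt{\mu(\bp)}$. Hence, for every $n\geq0$,
\begin{align}\label{Root}
\EE\bigg[\sum_{\bp\in\Gamma_n}\sqrt{\mu(\bp)M(\bp)}\bigg]\,\leq\,e^{-\beta^2b^n/8}\,.
\end{align}

\begin{proof}[Proof of Theorem~\ref{ThmProp}]
Part (i): Let $A_n$ be the union of those $\bp\in\Gamma_n$ with $M(\bp)>\mu(\bp)$. Then
$$\mu(A_n)+M(A_n^c)\,=\,\sum_{\bp\in\Gamma_n}\min\big(\mu(\bp),M(\bp)\big)\,\leq\,\sum_{\bp\in\Gamma_n}\sqrt{\mu(\bp)M(\bp)}\,,$$
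which is a.s.\ summable in $n$ by~(\ref{Root}). By the Borel--Cantelli lemma, $\limsup_nA_n$ is $\mu$-null and its complement is $M$-null.

\vspace{.2cm}
\noindent Part (ii): By Proposition~\ref{PropInter}(ii), the exceptional pairs lie in a fixed $\mu\times\mu$-null set. By~(\ref{Pair}), that set is a.s.\ $M\times M$-null.

\vspace{.2cm}
\noindent Part (iii): Let $\psi^{(i,j)}$ denote $\psi\in\cH$ transplanted to the first-generation cell $(i,j)$ and extended by zero. The fields $\W^{(i,j)}(\psi):=\sqrt{bs}\,\W(\psi^{(i,j)})$ are independent white noises. If $p$ takes branch $i$ and has pieces $p^1,\dots,p^s$, then $Y_p^{(n+1)}=b\sum_j(Y_{p^j}^{(n)})^{(i,j)}$. With $\beta':=\sqrt{s/b}\,\beta$, it follows that
$$\beta'\,\W\big(Y_p^{(n+1)}\big)-\frac{(\beta')^2}{2}b^{n+1}\,=\,\sum_{j=1}^s\Big(\beta\,\W^{(i,j)}\big(Y_{p^j}^{(n)}\big)-\frac{\beta^2}{2}b^n\Big)\,.$$
On branch $i$ we have $\mu(dp)=\frac1b\prod_j\mu(dp^j)$, and therefore $M^{(n+1)}_{\beta'}(\W,dp)=\frac1b\prod_jM_\beta^{(n)}(\W^{(i,j)},dp^j)$. Evaluating on cylinders and letting $n\to\infty$ proves the claim, with $M_\beta^{(i,j)}:=M_\beta(\W^{(i,j)},\cdot)$.
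\end{proof}

\subsection{Strong disorder}

\begin{proof}[Proof of Theorem~\ref{ThmDisorder}]
Let $A$ be a cylinder. For all large $n$, the event $\{M(A)>0\}$ coincides by~(\ref{Factor}) with the event that $R_n(\bp)>0$ for some $\bp\in\Gamma_n$ inside $A$. It is thus independent of every $\cF_n$, and so has probability $0$ or $1$. Since $\EE[M(A)]>0$, we have $M(A)>0$ a.s.

The first inequality of the theorem is the case $n=0$ of~(\ref{Root}). For the second, take distinct $\bp,\bq\in\Gamma_n$. By~(\ref{Factor}),
$$\Delta_{\bp,\bq}\,:=\,\log\frac{M(\bp)}{M(\bq)}\,=\,\beta\,\W\big(Y_\bp^{(n)}-Y_\bq^{(n)}\big)+\log\frac{R_n(\bp)}{R_n(\bq)}\,.$$
The two terms are independent, and the first is normal with variance $2\beta^2\theta^n(s^n-N_n(\bp,\bq))\geq2\beta^2\theta^n$. So $\Delta_{\bp,\bq}$ has a density bounded by $(2\beta\theta^{n/2})^{-1}$, and $\EE[e^{-|\Delta_{\bp,\bq}|}]\leq(\beta\theta^{n/2})^{-1}$. If $\bp^*$ is an element of $\Gamma_n$ of largest mass, then
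$$1-Q_\beta(\bp^*)\,\leq\,\sum_{\bq\neq\bp^*}\frac{M(\bq)}{M(\bp^*)}\,\leq\,\sum_{\substack{\bp,\bq\in\Gamma_n\\ \bp\neq\bq}}e^{-|\Delta_{\bp,\bq}|}\,.$$
Taking expectations completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} T.~Alberts, J.~Clark, S.~Koci\'c: \emph{The intermediate disorder regime for a directed polymer model on a hierarchical lattice}, Stochastic Process.\ Appl.\ \textbf{127} (2017); arXiv:1508.04791.

\bibitem{AKQ} T.~Alberts, K.~Khanin, J.~Quastel: \emph{The continuum directed random polymer}, J.\ Stat.\ Phys.\ \textbf{154}, 305--326 (2014).

\bibitem{CSZ} F.~Caravenna, R.~Sun, N.~Zygouras: \emph{The continuum disordered pinning model}, Probab.\ Theory Related Fields \textbf{164} (2016); arXiv:1406.5088.

\bibitem{Clark} J.~T.~Clark: \emph{Continuum directed random polymers on disordered hierarchical diamond lattices}, arXiv:1802.03834 (2018).

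\bibitem{Clark2} J.~T.~Clark: \emph{The conditional Gaussian multiplicative chaos structure underlying a critical continuum random polymer model on a diamond fractal}, arXiv:1908.08192 (2019).

\bibitem{Harris} T.~E.~Harris: \emph{Branching processes}, Ann.\ Math.\ Statist.\ \textbf{19}, 474--494 (1948).

\bibitem{Hawkes} J.~Hawkes: \emph{Trees generated by a simple branching process}, J.\ London Math.\ Soc.\ (2) \textbf{24}, 373--384 (1981).

\bibitem{Janson} S.~Janson: \emph{Gaussian Hilbert Spaces}, Cambridge University Press (1997).

\bibitem{Kahane} J.-P.~Kahane: \emph{Sur le chaos multiplicatif}, Ann.\ Sci.\ Math.\ Qu\'ebec \textbf{9}, 105--150 (1985).

\bibitem{Kakutani} S.~Kakutani: \emph{On equivalence of infinite product measures}, Ann.\ of Math.\ \textbf{49}, 214--224 (1948).

\bibitem{LM} H.~Lacoin, G.~Moreno: \emph{Directed polymers on hierarchical lattices with site disorder}, Stochastic Process.\ Appl.\ \textbf{120} (2010); arXiv:0906.0992.

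\bibitem{Lyons} R.~Lyons: \emph{Random walks and percolation on trees}, Ann.\ Probab.\ \textbf{18}, 931--958 (1990).

\bibitem{QRV} J.~Quastel, A.~Ram\'irez, B.~Vir\'ag: \emph{KPZ fluctuations in the planar stochastic heat equation}, arXiv:2210.13607 (2022).

\bibitem{RV} R.~Rhodes, V.~Vargas: \emph{Gaussian multiplicative chaos and applications: a review}, Probab.\ Surv.\ \textbf{11} (2014).

\bibitem{Shamov} A.~Shamov: \emph{On Gaussian multiplicative chaos}, J.\ Funct.\ Anal.\ \textbf{270} (2016); arXiv:1407.4418.

\end{thebibliography}

\end{document}
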